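\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFA}{\mathsf{ZFA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\Mor}{\mathsf{M}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\pow}{\mathcal P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\sat}{\mathrel{\Vvdash}}
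\newcommand{\tup}[1]{\langle#1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\val}{val}

\title{The Morris model with finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E25; Secondary 03E35}
\keywords{axiom of choice, dependent choice, unions of finite sets, Morris model, amalgamation}

\begin{document}
\begin{abstract}
Morris showed that $\ZF$ puts no bound on the ordinals which are images of the power set of a countable union of countable sets, and Karagila extended this from ordinals to arbitrary sets. We show that finite pieces suffice, and that this remains true for longer unions under Dependent Choice. If $\kappa\geq\omega$ is regular, every countable transitive model of $\ZF+\DC_{<\kappa}$ extends, with the same ordinals, cardinals and cofinalities, to a model of $\ZF+\DC_{<\kappa}$ in which every non-empty set is an image of the power set of a union of $\kappa$ finite sets. We also determine exactly which sizes can be prescribed for the pieces.
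\end{abstract}
\maketitle

\section{Introduction}
In his 1970 thesis \cite{Morris}, Morris extended a model of $\ZFC$, without changing cofinalities, to a model of $\ZF$ where every non-zero ordinal is a surjective image of the power set of a countable union of countable sets. No model of $\ZFC$ with the same ordinals can contain such a model. Karagila \cite{K:Morris} gave a modern treatment, starting from $\GCH$, together with a version for $\DC_{<\kappa}$ in which the unions consist of $\kappa$ sets of size $\kappa$.

Karagila asked whether arbitrary sets can take the place of the ordinals in Morris' theorem. He gave a positive answer in \cite[\S4]{K:Iterated}, using a finite support iteration over a model of $\ZFC$. That paper also corrects a mistake in \cite{K:Morris}, and the construction is analyzed further in \cite{RSW}. The strongest results known to us therefore reach arbitrary sets without Dependent Choice, and ordinals with it. In both cases the pieces of the union are infinite and the ground model satisfies choice.

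We remove these restrictions simultaneously. Let $V$ be any countable transitive model of $\ZF+\DC_{<\kappa}$, where $\kappa$ is regular; for $\kappa=\omega$ this is just $\ZF$. We extend $V$, preserving cardinals, cofinalities and $\DC_{<\kappa}$, to a model in which \emph{every non-empty set is an image of the power set of a union of $\kappa$ finite sets} (Theorem~\ref{thm:main}). Without adding ordinals, this model cannot even be extended to one where every set is linearly orderable.

The result is sharp in the number and in the sizes of the pieces. In our model the sizes can be prescribed by any sequence of cardinals which, for each $n<\omega$, has at least $\kappa$ terms that are at least $n$. For every other sequence, $\ZF+\DC_{<\kappa}$ proves a bound on the ordinals that can be reached. Thus for countable unions of finite sets any unbounded sequence of sizes works, however slowly it grows, and no bounded sequence does.

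The proof does not iterate symmetric extensions. It builds a single generic structure of class length by amalgamation, in the manner of Fra\"iss\'e, derives from it a model with atoms, and removes the atoms by one set forcing. The new combinatorial ingredient is an amalgamation lemma for systems of finite partitions indexed by $\kappa^{<\omega}$. Other parts have known ancestors. Coding each level of a hierarchy by generic subsets of the previous level goes back to Morris (see \cite[\S4.1]{K:Morris}) and Monro \cite{Monro}, and our use of branches at limit levels follows Shani \cite{Shani} and Hayut--Shani \cite{HS}. Our names are a concrete form of the cumulative hierarchy in a topos of sheaves for the atomic topology \cite{BS,Fourman}, although no topos theory is needed to read the proof.

\subsection{In this paper}
Section~\ref{sec:prelim} proves the negative half of the classification and reduces the positive half to one statement. Section~\ref{sec:local} contains the amalgamation arguments. The model is constructed in Section~\ref{sec:global}, and Dependent Choice is verified in Section~\ref{sec:dc}. There we also show that over a model of $\ZFC$ any given initial segment of the universe can be left unchanged.

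\section{Preliminaries}\label{sec:prelim}
By a cardinal we mean an initial ordinal, possibly finite. Throughout, $\kappa$ is an infinite regular cardinal and $T=\kappa^{<\omega}$, so $|T|=\kappa$. We write $\aleph^*(X)$ for the least non-zero ordinal onto which $X$ cannot be mapped.

For an infinite cardinal $\lambda$, $\DC_\lambda$ states that if for every $s\in X^{<\lambda}$ there is $y\in X$ with $s\mathrel Ry$, then there is $t\in X^\lambda$ with $(t\restriction\xi)\mathrel Rt(\xi)$ for all $\xi<\lambda$. We write $\DC_{<\kappa}$ if this holds for all infinite $\lambda<\kappa$. This principle implies choice for families indexed by an ordinal below $\kappa$. It also allows recursions of length $\lambda<\kappa$ in which each term is chosen from a non-empty definable class. Indeed, closing off in $\kappa$ steps gives an ordinal $\zeta$ of cofinality $\kappa$ such that every partial run with terms of rank below $\zeta$ can be continued by such a term.

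$\ZFA$ is $\ZF$ with a set of atoms \cite[Chapter~4]{Jech}. A set is \emph{pure} if its transitive closure contains no atoms. The pure sets of a model of $\ZFA$ form a model of $\ZF$, its \emph{kernel}. Set forcing works over $\ZFA$ as it does over $\ZF$: the forcing theorem holds, and a generic extension of a transitive model of $\ZFA$ is a transitive model of $\ZFA$ with the same atoms and ordinals (see \cite{BS,Hall}). We work with countable transitive models, and relative consistency follows by the usual argument with finite fragments.

\subsection{Morris principles}
\begin{definition}
Let $\vec k=\tup{k_i\mid i<\mu}$ be a sequence of cardinals. The principle $\Mor(\vec k)$ states that for every non-empty set $X$ there is a sequence $\tup{A_i\mid i<\mu}$ of pairwise disjoint sets such that $|A_i|=k_i$ for all $i$, and $\pow(\bigcup_{i<\mu}A_i)$ can be mapped onto $X$. We say that $\vec k$ is \emph{$\kappa$-wide} if $|\{i<\mu\mid k_i\geq n\}|\geq\kappa$ for all $n<\omega$.
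\end{definition}

\begin{proposition}[$\ZF+\DC_{<\kappa}$]\label{prop:necessary}
If $\vec k$ is not $\kappa$-wide, then $\Mor(\vec k)$ fails, and it fails already for an ordinal $X$.
\end{proposition}
\begin{proof}
We begin with an observation. If $\theta>0$, $Y=\bigcup_{w\in W}Y_w$, and no $Y_w$ maps onto $\theta$, then $Y$ does not map onto $\aleph^*(W\times\theta)$. For if $f$ were such a surjection, each $f[Y_w]$ would have order type below $\theta$. Sending $\tup{w,\xi}$ to the $\xi$th element of $f[Y_w]$, or to $0$ if there is none, would map $W\times\theta$ onto $\aleph^*(W\times\theta)$.

Fix $n$ such that $J=\{i\mid k_i\geq n\}$ has size less than $\kappa$, and let $I=\mu\setminus J$. Put $\theta_1=2$ and $\theta_{m+1}=\aleph^*(\pow(I)\times\theta_m)$. We claim that no product $\prod_{i\in I}Z_i$ with all $|Z_i|\leq m$ maps onto $\theta_m$. This is clear for $m=1$, and for empty products. Suppose that all $|Z_i|\leq m+1$ and that $b$ is in the product. For $S\subseteq I$, the functions which differ from $b$ exactly on $S$ form a product of sets of size at most $m$. So the observation gives the induction step.

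Now suppose that $|A_i|=k_i$, and that the $A_i$ are pairwise disjoint. We can choose enumerations of the $A_i$ for $i\in J$, so $\pow(\bigcup_iA_i)$ is in bijection with $W\times\prod_{i\in I}\pow(A_i)$, where $W=\prod_{i\in J}\pow(k_i)$. By the claim and the observation it does not map onto $\aleph^*(W\times\theta_{2^n})$. This ordinal depends only on $\vec k$ and $n$.
\end{proof}

For the converse we will arrange the following statement.
\begin{quote}
$(*)_\kappa$\quad For every set $X$ there is a family $\tup{A_s\mid s\in T}$, with $|A_s|\leq2^{|s|}$, such that a subset of $\prod_{s\in T}A_s$ can be mapped onto $X$.
\end{quote}

\begin{proposition}[$\ZF$]\label{prop:sufficient}
$(*)_\kappa$ implies $\Mor(\vec k)$ for every $\kappa$-wide $\vec k$.
\end{proposition}
\begin{proof}
Enumerate $T$ in order type $\kappa$, and assign to each $s$ the least unused index $i(s)$ with $k_{i(s)}\geq2^{|s|}$. Given $X\neq\varnothing$, take the sets $A_s$ from $(*)_\kappa$. Let $A'_{i(s)}$ be the disjoint union of $A_s$ and the set of ordinals $k_{i(s)}\setminus|A_s|$, and let $A'_i=k_i$ for the remaining indices. The sets $\{i\}\times A'_i$ are pairwise disjoint and have the required sizes, and $\prod_sA_s$ injects into the power set of their union.
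\end{proof}

\begin{remark}
If $\pow(A)$ maps onto $X$, then $X$ injects into $\pow(\pow(A))$. One cannot ask for injections into $\pow(A)$ itself. Suppose that $A=\bigcup_{i<\mu}A_i$ with each $A_i$ finite, and that $\tup{Y_\xi\mid\xi<\gamma}$ are distinct subsets of $A$. Numbering the traces $Y_\xi\cap A_i$ in order of first appearance, for each $i$, gives an injection of $\gamma$ into the set $\omega^\mu$.
\end{remark}

\section{Local structures}\label{sec:local}
In this section we work in $\ZF$. We want a large set whose points are determined by their classes in $\kappa$ many finite partitions. It will be built from approximations with fewer than $\kappa$ points. The difficulty is that when $\kappa>\omega$, even countably many points might meet every class of every partition, leaving no evident room to keep new points apart. We avoid this by arranging the partitions along $T$ and allowing each approximation to use only boundedly many directions.

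\subsection{Layers}
\begin{definition}
A \emph{layer} is a set $L$ with equivalence relations $\tup{\sim_s\mid s\in T}$ such that:
\begin{enumerate}
\item[(L1)] $\sim_\varnothing$ has at most one class, and for all $s\in T$ and $\xi<\kappa$, each $\sim_s$-class is the union of at most two $\sim_{s^\frown\xi}$-classes;
\item[(L2)] if $x\neq y$, then $x\not\sim_sy$ for some $s$;
\item[(L3)] there is $\delta<\kappa$ such that $\sim_{s^\frown\xi}$ equals $\sim_s$ for all $s\in T$ and all $\xi\geq\delta$.
\end{enumerate}
We write $[x]_s^L$ for the $\sim_s$-class of $x$. A subset $K\subseteq L$ is \emph{closed} if for every $x\in L\setminus K$ there is $s$ such that $[x]^L_s\cap K=\varnothing$.
\end{definition}
By (L1), $\sim_s$ has at most $2^{|s|}$ classes. Any subset of a layer is a layer with the restricted relations.

\begin{lemma}\label{lem:layers}
Let $L_0$ and $L_1$ be layers whose relations agree on $K=L_0\cap L_1$, and suppose that $K$ is closed in both. From a well-ordering of $L=L_0\cup L_1$ we can define a layer structure on $L$ which restricts to the given ones, and in which $L_0$ and $L_1$ are closed.
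\end{lemma}
\begin{proof}
Let $\delta$ be the least ordinal witnessing (L3) for both layers. By recursion on $|s|$ we define $\sim_s$ on $L$ so that it restricts to the given relation on each $L_i$. All points are $\sim_\varnothing$-equivalent. Let $t=s^\frown\xi$, and let $P$ be a $\sim_s$-class of $L$. Each $P_i=P\cap L_i$ is empty or a $\sim_s$-class of $L_i$. We define $Q\subseteq P$ as follows.
\begin{enumerate}
\item If $P$ meets $K$, let $z=\min(P\cap K)$ and $Q=[z]_t^{L_0}\cup[z]_t^{L_1}$.
\item If $P\cap K=\varnothing$ and $\xi\neq\delta$, let $Q$ be the union of the classes $[\min P_i]_t^{L_i}$, over those $i$ for which $P_i\neq\varnothing$.
\item If $P\cap K=\varnothing$ and $\xi=\delta$, let $Q=P_0$.
\end{enumerate}
The $\sim_t$-classes inside $P$ are the non-empty sets among $Q$ and $P\setminus Q$.

Suppose that $P_i\neq\varnothing$. In the first two cases $Q\cap L_i$ is a single $\sim_t$-class of $L_i$: in (1) because the layers agree on $K$, and in (2) because $P_0\cap P_1=\varnothing$. By (L1), the rest of $P_i$ is empty or another class. In the third case $P_i$ is split neither in $L_i$ nor in $L$. So $\sim_t$ restricts correctly.

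Clearly (L1) holds. If $\xi>\delta$ then $Q=P$, so $\delta+1$ witnesses (L3). Given $x\in L_i\setminus K$, take $s$ such that $[x]_s^{L_i}$ misses $K$. Then $[x]^L_s$ misses $K$, and by (3) the class $[x]^L_{s^\frown\delta}$ misses $L_{1-i}$. This shows that $L_{1-i}$ is closed. It also gives (L2) for the pairs which are not contained in $L_0$ or in $L_1$.
\end{proof}

\subsection{Frames}
We now stack layers along the ordinals. In the next definition, (F1) and (F2) will serve to code points as sets, and (F4) will provide the surjections.

\begin{definition}
A \emph{frame} is a set $B\subseteq\Ord\times\kappa$, all of whose \emph{levels} $B_\alpha=B\cap(\{\alpha\}\times\kappa)$ have size less than $\kappa$, with the following structure. Here $B_{\leq\alpha}=\bigcup_{\beta\leq\alpha}B_\beta$.
\begin{enumerate}
\item[(F1)] Each $x\in B_\alpha$ has \emph{predecessors} $x|\beta\in B_\beta$ for $\beta<\alpha$, with $(x|\beta)|\gamma=x|\gamma$ for $\gamma<\beta$. Distinct points on a limit level have distinct sequences of predecessors.
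\item[(F2)] There is a relation $E\subseteq\bigcup_\alpha B_\alpha\times B_{\alpha+1}$.
\item[(F3)] Each $B_{\alpha+1}$ is a layer.
\item[(F4)] Each $x\in B_{\alpha+1}$ has a \emph{label} $\ell_x\in V_{\alpha+1}$ and a \emph{list} $h_x$, which is a partial function from $\alpha\times\kappa$ to $B_{\leq\alpha}$.
\end{enumerate}
The \emph{height} $\hgt B$ is the least $\alpha$ such that $B=B_{\leq\alpha}$.
\end{definition}
The frames of height at most $\alpha$ form a set. Any well-ordered structure of this kind with levels of size less than $\kappa$ becomes a frame by enumerating its levels, and we will do this without comment.

A \emph{subframe} of $C$ is a subset $B$ which contains the predecessors of its points and the ranges of their lists, with the induced structure. It is \emph{closed} if:
\begin{enumerate}
\item[(C1)] each $B_{\alpha+1}$ is closed in the layer $C_{\alpha+1}$; and
\item[(C2)] every point of $C\setminus B$ on a limit level has a predecessor outside $B$.
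\end{enumerate}
An \emph{embedding} $f\colon B\to C$ is an isomorphism onto a closed subframe. Isomorphisms preserve levels, predecessors and labels, preserve and reflect $E$ and each $\sim_s$, and satisfy $h_{f(x)}=f\circ h_x$. An embedding comes with its source and target.

The following facts are immediate from the definitions. Embeddings are closed under composition. The empty frame and every $C_{\leq\alpha}$ are closed in $C$. A closed subframe of $C$ is closed in every intermediate subframe.

\begin{lemma}[Amalgamation]\label{lem:amalg}
Given embeddings $f_i\colon B\to C^i$ for $i<2$, there are embeddings $g_i\colon C^i\to D$ such that $g_0f_0=g_1f_1$, $D=g_0[C^0]\cup g_1[C^1]$, and $g_0[C^0]\cap g_1[C^1]=g_0f_0[B]$.
\end{lemma}
\begin{proof}
Rename points so that the $f_i$ are inclusions and $C^0\cap C^1=B$. On $D=C^0\cup C^1$ keep the predecessors, labels and lists, and take the union of the two relations $E$. Apply Lemma~\ref{lem:layers} on all successor levels, using one well-ordering of $D$. This gives (F3) and (C1). A point of $C^i\setminus B$ on a limit level has a predecessor outside $B$, and hence outside $C^{1-i}$. This gives (C2), and also the remaining instances of (F1).
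\end{proof}

\begin{remark}\label{rem:branch}
Amalgamating $B$, over the empty frame, with a frame that has one point on each level $\beta\leq\gamma$ \emph{adds a branch} of height $\gamma$ to $B$. Afterwards we may add pairs to $E$ which involve a new point, or change the label and list of a new point, and $B$ remains a closed subframe.
\end{remark}

\begin{lemma}[Chains]\label{lem:chains}
Let $\lambda<\kappa$, and let $f^{\eta\xi}\colon B^\eta\to B^\xi$, for $\eta<\xi<\lambda$, be a commuting system of embeddings. Then there are embeddings $f^\xi\colon B^\xi\to C$ into a single frame such that $f^\xi f^{\eta\xi}=f^\eta$.
\end{lemma}
\begin{proof}
Let $C$ be the direct limit, viewed as an increasing union. The frames are canonically well-ordered, so $C$ is well-ordered, and by regularity its levels have size less than $\kappa$. On each successor level the least witnesses to (L3) in the $B^\xi$ have supremum below $\kappa$, which gives (L3) for $C$. Every instance of the other requirements can be checked in a single $B^\xi$. Finally, a point of $C\setminus B^\eta$ lies in some later $B^\xi$, and its witness to (C1) or (C2) there is still a witness in $C$.
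\end{proof}

\section{Morris' theorem for finite sets}\label{sec:global}
\begin{theorem}\label{thm:zf}
Let $V$ be a countable transitive model of $\ZF$, and let $\kappa$ be regular in $V$. There is a transitive model $N\supseteq V$ of $\ZF+(*)_\kappa$ with the same ordinals, cardinals and cofinalities as $V$.
\end{theorem}
The proof occupies this section. From now on all frames, embeddings and names are taken in $V$.

\subsection{A model with atoms}
Working outside $V$, build a sequence of embeddings $M^0\to M^1\to\cdots$ with the following property. For every embedding $f\colon M^n\to C$ there are $m>n$ and an embedding $g\colon C\to M^m$ such that $gf$ is the map $M^n\to M^m$ of the sequence. There are only countably many requirements, and each is met by one application of Lemma~\ref{lem:amalg}.

Let $\fM$ be the direct limit, with levels $\fM_\alpha$. A \emph{chart} of a frame $B$ is a map $e\colon B\to\fM$ obtained by composing an embedding $B\to M^n$ with the limit map. Charts are injective and preserve the structure, every point of $\fM$ is in the range of a chart, and an embedding followed by a chart is a chart. Moreover:
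\begin{enumerate}
\item[(G1)] If $e$ is a chart of $B$ and $f\colon B\to C$ is an embedding, there is a chart $e'$ of $C$ with $e'f=e$. We say that $e'$ \emph{extends $e$ along $f$}.
\item[(G2)] Given finitely many charts $e_i$ of frames $B^i$, there are a chart $d$ of a frame $D$ and embeddings $f_i\colon B^i\to D$ with $e_i=df_i$ and $\hgt D\leq\max_i\hgt B^i$.
\end{enumerate}
For (G1), amalgamate $f$ with the embedding $B\to M^n$ and use the property of the sequence. For (G2), take a large enough $M^n$ and truncate it. By (G1) for the empty frame, every frame has a chart.

Regard the points of $\fM_0$ as atoms, and write $\At=\fM_0$. A \emph{$B$-name} is either a point of $B_0$, in which case it is \emph{atomic}, or a set of pairs $\tup{f,\dot y}$ where $f\colon B\to C$ is an embedding and $\dot y$ is a $C$-name. In the latter case we say that these $\dot y$ \emph{appear} in it. Names are tagged with their frame and their kind. The rank $\rho(\dot x)$ is the supremum of $\rho(\dot y)+1$ over the $\dot y$ appearing in $\dot x$. For a chart $e$ of $B$, the value of an atomic name $a$ is $e(a)$, and otherwise
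\[\dot x^e=\{\dot y^{e'}\mid\tup{f,\dot y}\in\dot x\text{ and }e'\text{ extends }e\text{ along }f\}.\]
Let $U$ be the collection of all values of names. It is countable and transitive.

We write $\{\dot x_i\mid i\in I\}^\bullet=\{\tup{\id,\dot x_i}\mid i\in I\}$. Its value at $e$ is $\{\dot x_i^e\mid i\in I\}$. This gives names for ordered pairs and sequences, and a $B$-name $\check v$ for each $v\in V$.

If $Z\in V$ is a set of names over various frames, let $\val(Z)$ be the set of all their values at all charts. Then $\val(Z)\in U$: to name it over the empty frame, pair each member of $Z$ with the empty embedding into its frame. For example, $\At=\val(Z)$ when $Z$ consists of the atomic names over frames of height $0$.

\begin{lemma}\label{lem:push}
There is an operation, definable in $V$, which assigns to an embedding $f\colon B\to C$ and a $B$-name $\dot x$ a $C$-name $f\dot x$, such that $\rho(f\dot x)\leq\rho(\dot x)$ and $(f\dot x)^e=\dot x^{ef}$ for every chart $e$ of $C$.
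\end{lemma}
\begin{proof}
For atomic names, apply $f$. Otherwise, by recursion, let $f\dot x$ consist of all pairs $\tup{g,h\dot y}$ where $\tup{u,\dot y}\in\dot x$ with $u\colon B\to B'$, and the embeddings $g\colon C\to D$ and $h\colon B'\to D$ satisfy $gf=hu$ and $\hgt D\leq\max(\hgt C,\hgt B')$. The bound on the height makes this a set.

By induction, a member of $(f\dot x)^e$ has the form $\dot y^{dh}$ with $dg=e$. As $dhu=ef$, it belongs to $\dot x^{ef}$. Conversely, suppose that $e'u=ef$. By (G2) write $e=dg$ and $e'=dh$. Since $d$ is injective, $gf=hu$, and so $\dot y^{e'}=(h\dot y)^d\in(f\dot x)^e$.
\end{proof}
With (G2), this shows that any finitely many elements of $U$ are values of names at a single chart, and that this chart can be taken to extend a given one.

\begin{lemma}[Truth]\label{lem:truth}
For each formula $\varphi$ there is a relation $B\sat\varphi(\dot x_1,\dots,\dot x_n)$, definable in $V$, such that for all $B$-names $\dot x_i$ and every chart $e$ of $B$,
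\[U\models\varphi(\dot x_1^e,\dots,\dot x_n^e)\iff B\sat\varphi(\dot x_1,\dots,\dot x_n).\]
In particular, the left-hand side does not depend on $e$.
\end{lemma}
\begin{proof}
Below, $C$ denotes the target of $f$. We define:
\begin{enumerate}
\item $B\sat\dot x\in\dot y$ if $\dot y$ is not atomic and $C\sat f\dot x=\dot z$ for some $\tup{f,\dot z}\in\dot y$.
\item If $\dot x$ or $\dot y$ is atomic, $B\sat\dot x=\dot y$ means that they are the same name. Otherwise it means that $C\sat\dot z\in f\dot y$ for all $\tup{f,\dot z}\in\dot x$, and likewise with $\dot x$ and $\dot y$ exchanged.
\item Negation and conjunction are interpreted classically.
\item $B\sat\exists v\,\varphi(v,\dot x_1,\dots,\dot x_n)$ if $C\sat\varphi(\dot y,f\dot x_1,\dots,f\dot x_n)$ for some embedding $f\colon B\to C$ and some $C$-name $\dot y$.
\end{enumerate}
Each instance of (1) or (2) refers to a set of instances in which the natural sum of the two ranks is smaller, so the recursion can be carried out in $V$.

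We prove the equivalence by the same induction. We have $\dot x^e\in\dot y^e$ exactly when $(f\dot x)^{e'}=\dot z^{e'}$ for some $\tup{f,\dot z}\in\dot y$ and some $e'$ extending $e$ along $f$. By induction this equality is equivalent to $C\sat f\dot x=\dot z$, whichever $e'$ we take, and by (G1) there is at least one such $e'$. The argument for (2) is the same, with universal quantifiers, and (3) is trivial. For (4), a witness in $U$ is the value of a name at a chart extending $e$. Conversely, $f$ and $\dot y$ as in (4) yield a witness by (G1).
\end{proof}

\subsection{The axioms}
The delicate axiom is Power Set, since $\fM$ has a level for every ordinal of $V$. The next lemma shows that high levels cannot create new subsets of a given set.

\begin{lemma}[Locality]\label{lem:locality}
Let $d$ be a chart of $D$, let $\dot z$ be a $D$-name, and let $\dot y$ be a $C$-name with $\hgt C\leq\alpha$. Let $g\colon D_{\leq\alpha+1}\to F$ and $h\colon C\to F$ be embeddings. If $c_0$ and $c_1$ both extend $d\restriction D_{\leq\alpha+1}$ along $g$, then
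\[\dot y^{c_0h}\in\dot z^d\iff\dot y^{c_1h}\in\dot z^d.\]
\end{lemma}
\begin{proof}
By (G2), write $d=m\bar d$ and $c_i=m\bar c_i$, where $m$ is a chart of a frame $M$ and $\bar d,\bar c_i$ are embeddings into $M$. Then $\bar c_ig=\bar d\restriction D_{\leq\alpha+1}$. Consider the subframes
\[H^i=\bar c_i[F_{\leq\alpha}]\cup\bar d[D]\subseteq M.\]
The levels of $H^i$ up to $\alpha$ are those of $\bar c_i[F]$, and its levels above $\alpha$ are those of $\bar d[D]$. Hence $H^i$ satisfies (C1), as well as (C2) on limit levels up to $\alpha$. If $x\notin H^i$ lies on a limit level above $\alpha$, then $x|\beta\notin\bar d[D]$ for some $\beta$. Since $\bar d[D]$ is closed under predecessors we may take $\beta>\alpha$, and then $x|\beta\notin H^i$. So $H^i$ is closed in $M$.

The isomorphism $\bar c_1\bar c_0^{-1}\colon\bar c_0[F]\to\bar c_1[F]$ fixes $\bar d[D_{\leq\alpha+1}]$ pointwise. So there is a bijection $\sigma\colon H^0\to H^1$ which agrees with it on $H^0_{\leq\alpha+1}$ and is the identity on $\bar d[D]$. Any point of $H^0$, together with its predecessors and the range of its list, lies in one of these two subframes. So do any two points on equal or consecutive levels. Therefore $\sigma$ is an isomorphism.

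It follows that $m\restriction H^0$ and $m\sigma$ are both charts of $H^0$. View $\bar d$ and $\bar c_0h$ as embeddings into $H^0$. The name $\bar d\dot z$ has the value $\dot z^d$ at both charts, while $(\bar c_0h)\dot y$ has the values $\dot y^{c_0h}$ and $\dot y^{c_1h}$ respectively. Now apply Lemma~\ref{lem:truth}.
\end{proof}

\begin{proposition}\label{prop:zfa}
$U$ is a model of $\ZFA$ whose kernel is $V$.
\end{proposition}
\begin{proof}
We have seen that $V\subseteq U$ and $\At\in U$. If a set $\dot x^e$ is contained in $V$, where $e$ is a chart of $B$, then it equals $\{v\in V_{\rho(\dot x)}\mid B\sat\check v\in\dot x\}\in V$. By $\in$-induction the pure sets of $U$ are exactly those of $V$.

Extensionality and Foundation hold by transitivity, Infinity is clear, and Pairing is given by $\bullet$-names. For the remaining axioms fix a set $x=\dot x^e$ and a parameter $p=\dot p^e$, where $e$ is a chart of $B$. Again $C$ denotes the target of $f$.

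\emph{Union and Separation.} The values at $e$ of the names
\[\{\tup{gf,\dot z}\mid\tup{f,\dot y}\in\dot x,\ \tup{g,\dot z}\in\dot y\}\quad\text{and}\quad\{\tup{f,\dot y}\in\dot x\mid C\sat\varphi(\dot y,f\dot p)\}\]
are $\bigcup x$ and $\{y\in x\mid U\models\varphi(y,p)\}$.

\emph{Collection.} Suppose that $U\models\forall y\in x\,\exists z\,\varphi(y,z,p)$. For each $\tup{f,\dot y}\in\dot x$ there are $g\colon C\to D$ and $\dot z$ such that $D\sat\varphi(g\dot y,\dot z,(gf)\dot p)$. By Collection in $V$ there is a $B$-name $\dot w$ containing such a pair $\tup{gf,\dot z}$ for each member of $\dot x$. If $e'$ extends $e$ along $f$, and $d$ extends $e'$ along $g$, then $\dot z^d\in\dot w^e$ is a witness for $\dot y^{e'}$.

\emph{Power Set.} Let $Y$ be the set of names appearing in $\dot x$, and let $\alpha$ bound the heights of their frames. Call $\tup{g,h\dot y}$ a \emph{low pair over $D'$} if $\dot y\in Y$, and $g$ and $h$ embed $D'$ and the frame of $\dot y$, respectively, into a frame $F$ of height at most $\alpha+1$. Let $Z$ consist of all $D'$-names, for $\hgt D'\leq\alpha+1$, whose members are low pairs. Then $Z$ is a set in $V$. By Separation it is enough to show that $\val(Z)$ contains every subset $z\in U$ of $x$.

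Write $z=\dot z^d$ for a chart $d$ of $D$, and let $D'=D_{\leq\alpha+1}$ and $d'=d\restriction D'$. Let $\dot w$ be the set of low pairs $\tup{g,h\dot y}$ over $D'$ such that $\dot y^{ch}\in z$ for some $c$ extending $d'$ along $g$. By (G1), (G2) and Lemma~\ref{lem:truth}, this condition says that there are embeddings $j\colon D\to H$ and $k\colon F\to H$ with $kg=j\restriction D'$ and $H\sat(kh)\dot y\in j\dot z$. Hence $\dot w\in V$, and so $\dot w\in Z$.

By Lemma~\ref{lem:locality}, $\dot w^{d'}\subseteq z$. Conversely, any member of $z$ has the form $\dot y^{e'}$ with $\dot y\in Y$. By (G2) we can write $d'=cg$ and $e'=ch$, where $c$ is a chart of a frame of height at most $\alpha+1$. Then $\tup{g,h\dot y}\in\dot w$, and so $\dot y^{e'}\in\dot w^{d'}$. Therefore $z=\dot w^{d'}\in\val(Z)$.
\end{proof}

\subsection{The surjections}
Only the bottom level of $\fM$ literally belongs to $U$. We represent every point $p\in\fM$ by a \emph{code} $p^*$, defined by recursion on its level:
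\[p^*=\begin{cases}p&\text{if }p\in\fM_0,\\ \{q^*\mid q\mathrel Ep\}&\text{if }p\text{ is on a successor level},\\ \tup{(p|\beta)^*\mid\beta<\lambda}&\text{if }p\text{ is on a limit level }\lambda.\end{cases}\]

\begin{lemma}\label{lem:codes}
The map $p\mapsto p^*$ is injective on each level. Definably in $V$, we can assign to each frame $B$ and each $a\in B$ a $B$-name $\dot a$ such that $\dot a^e=e(a)^*$ for every chart $e$ of $B$.
\end{lemma}
\begin{proof}
Injectivity is proved by induction, and at limit levels it follows from (F1). Let $e(a)\neq e(a')$ be on level $\alpha+1$, where $e$ is a chart of $B$. Add a branch of height $\alpha$ to $B$, with top point $b$, and declare $b\mathrel Ea$ but not $b\mathrel Ea'$. Extend $e$ to a chart $e'$ of the new frame. By the induction hypothesis $e'(b)^*\in e(a)^*\setminus e(a')^*$.

The names are also defined by recursion on the level. On level $0$ use the atomic name, and on limit levels use the $\bullet$-name of the sequence. For $a\in B_{\alpha+1}$ let
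\[\dot a=\{\tup{f,\dot b}\mid f\colon B\to C,\ \hgt C\leq\hgt B,\ b\in C_\alpha,\ b\mathrel Ef(a)\}.\]
Clearly $\dot a^e\subseteq e(a)^*$. If $q\mathrel Ee(a)$, then $q$ is in the range of a chart of a frame of height $\alpha$. Applying (G2) to this chart and $e$ shows that $q^*\in\dot a^e$.
\end{proof}

\begin{proposition}\label{prop:star}
$U\models(*)_\kappa$.
\end{proposition}
\begin{proof}
Let $X=\dot X^e$, and let $Y$ be the set of names appearing in $\dot X$, so that $X\subseteq\val(Y)$. Fix $\alpha$ such that $Y\subseteq V_\alpha$ and the frames of the names in $Y$ are contained in $\alpha\times\kappa$. In what follows $D$ ranges over the frames of height $\alpha+1$.

The set $P=\{p^*\mid p\in\fM_{\alpha+1}\}$ is in $U$, as it is $\val$ of the set of all names $\dot a$ for $a\in D_{\alpha+1}$. Similarly, the names $\tup{\check s,\dot a,\dot b}^\bullet$, for $a\sim_sb$ in $D_{\alpha+1}$, show that the sequence of relations $\sim_s$, transferred to $P$, is in $U$. Any finitely many points of $\fM$ lie in the range of one chart. So $A_s=P/{\sim_s}$ has at most $2^{|s|}$ elements, and by (L2) the natural map $P\to\prod_{s\in T}A_s$ is injective.

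It remains to map a subset of $P$ onto $\val(Y)$. Let $Z$ be the set of all $D$-names $\tup{\dot a,h_a\dot y}^\bullet$ where $a\in D_{\alpha+1}$, the label of $a$ is a name $\dot y\in Y$, and the list $h_a$ is an embedding of the frame of $\dot y$ into $D$. The value of this name at a chart $d$ is $\tup{p^*,\dot y^{dh_a}}$, where $p=d(a)$. Here $\dot y$ and $dh_a$ are the label and the list of $p$ in $\fM$, and $p$ is determined by $p^*$. So $\val(Z)$ is a function from a subset of $P$ to $\val(Y)$.

To see that it is onto, let $\dot y\in Y$ and let $c$ be a chart of its frame $C$. Add a branch of height $\alpha+1$ to $C$, obtaining $f\colon C\to D$. Give the top point $a$ the label $\dot y$ and the list $f$. If $d$ extends $c$ along $f$, then $d(a)^*$ is mapped to $\dot y^{df}=\dot y^c$.
\end{proof}

\subsection{Removing the atoms}
\begin{lemma}\label{lem:kernel}
Let $U[G]$ be a set-generic extension of $U$ in which $\At$ injects into a pure set. Then the kernel $N$ of $U[G]$ contains $V$, has the same ordinals, and satisfies $\ZF+(*)_\kappa$. If $U[G]$ satisfies $\DC_{<\kappa}$, so does $N$.
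\end{lemma}
\begin{proof}
Every set of $U[G]$ is contained in the image of a set of $U$ under the evaluation of forcing names. So $(*)_\kappa$ persists to $U[G]$. Let $r$ be the given injection, and define $j(a)=\tup{0,r(a)}$ for atoms and $j(x)=\tup{1,j[x]}$ for sets. This is a definable injection of $U[G]$ into $N$. Given $X\in N$, replace the sets $A_s$ which witness $(*)_\kappa$ for $X$ by $j[A_s]$. The resulting family and surjection are pure, so they lie in $N$. Finally, a sequence witnessing an instance of $\DC_\lambda$ for a pure set is itself pure.
\end{proof}

In $U$, let $\CC$ be the forcing of finite partial functions from $\At\times\omega$ to $2$. It attaches distinct Cohen reals to the atoms. Such forcings are known to preserve cardinals without choice (see \cite{IS}), and we include the short argument.

\begin{proof}[Proof of Theorem~\ref{thm:zf}]
Let $G\subseteq\CC$ be $U$-generic, and let $N$ be the kernel of $U[G]$. By Lemma~\ref{lem:kernel}, only cardinals and cofinalities remain to be checked.

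Let $\tau^G$ be a function from an infinite ordinal $\mu$ to the ordinals. Let $S_{\xi,n}$ be the set of all $\gamma$ such that some condition of size at most $n$ forces that $\tau$ is a function with $\tau(\check\xi)=\check\gamma$. Finitely many pairwise incompatible conditions of size at most $n$ determine disjoint subsets of a finite cube, each of measure at least $2^{-n}$. So $|S_{\xi,n}|\leq2^n$. The family $\tup{S_{\xi,n}\mid\xi<\mu,n<\omega}$ is a pure set of $U$, and therefore lies in $V$. Its union covers the range of $\tau^G$, and it has size at most $|\mu|$ in $V$, since finite sets of ordinals are canonically enumerated. Hence no cardinal is collapsed and no cofinality is changed.
\end{proof}

We obtain a stronger form of Morris' corollary.
\begin{corollary}\label{cor:outer}
If $W\supseteq N$ is a transitive model of $\ZF$ with the same ordinals, then some $\kappa$-sequence of non-empty finite sets has no choice function in $W$. In particular, $W$ has a set which cannot be linearly ordered.
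\end{corollary}
\begin{proof}
Otherwise, for any family $\tup{A_s\mid s\in T}$ of finite sets we could choose in $W$ an enumeration of each $A_s$, and so inject $\prod_sA_s$ into $\omega^T$. By $(*)_\kappa$ in $N$, the set $\omega^T$ of $W$ would then map onto every non-zero ordinal of $W$, which is impossible.
\end{proof}

\section{Preserving Dependent Choice}\label{sec:dc}
The construction needs no change to accommodate Dependent Choice. We only have to use Lemma~\ref{lem:chains}.

\begin{proposition}\label{prop:dcU}
If $V\models\DC_{<\kappa}$, then $U\models\DC_{<\kappa}$.
\end{proposition}
\begin{proof}
Let $\lambda<\kappa$, and suppose that $X=\dot X^e$ and $R=\dot R^e$ satisfy the hypothesis of $\DC_\lambda$ in $U$, where $e$ is a chart of $B$. In $V$ we choose, by recursion on $\xi<\lambda$, a frame $B^\xi$, a $B^\xi$-name $\dot y_\xi$, and embeddings $u^\xi\colon B\to B^\xi$ and $f^{\eta\xi}\colon B^\eta\to B^\xi$ for $\eta<\xi$. We require that all the embeddings commute and that
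\[B^\xi\sat\ \dot y_\xi\in u^\xi\dot X\ \land\ \tup{f^{\eta\xi}\dot y_\eta\mid\eta<\xi}^\bullet\mathrel{(u^\xi\dot R)}\dot y_\xi.\]

We check that every partial run in $V$, of length $\xi<\lambda$, can be continued. Apply Lemma~\ref{lem:chains} to the chain consisting of $B$ and the $B^\eta$ for $\eta<\xi$, obtaining embeddings $u\colon B\to C$ and $f^\eta\colon B^\eta\to C$. Let $c$ extend $e$ along $u$. The value $s$ of $\tup{f^\eta\dot y_\eta\mid\eta<\xi}^\bullet$ at $c$ lies in $U$ and is a sequence of elements of $X$. So there is $y\in X$ with $s\mathrel Ry$. Write $y$ as the value of a name $\dot y_\xi$ at a chart extending $c$ along some embedding $C\to B^\xi$. By Lemma~\ref{lem:truth}, this frame and name, with the composite embeddings, continue the run.

By $\DC_\lambda$ in $V$ there is a run of length $\lambda$. Since $\lambda<\kappa$, we can apply Lemma~\ref{lem:chains} to the entire run and extend $e$ to the resulting frame. At this chart, the value of $\tup{f^\xi\dot y_\xi\mid\xi<\lambda}^\bullet$ is the required sequence.
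\end{proof}

The next argument is a form of the familiar preservation of Dependent Choice by chain conditions; compare \cite{K:DC}.

\begin{proposition}\label{prop:dcG}
If $U\models\DC_{<\kappa}$ and $G\subseteq\CC$ is $U$-generic, then $U[G]\models\DC_{<\kappa}$.
\end{proposition}
\begin{proof}
We may assume that $\kappa>\omega$, and we work in $U$. We first show that if $p\forces\exists v\,\varphi(v)$, then $p\forces\varphi(\tau)$ for a single name $\tau$. Closing off in $\omega$ steps, using $\DC_\omega$, find a countable $I\supseteq\dom p$ and pairs $\tup{p_n,\tau_n}$ for $n<\omega$ with the following properties: $\dom p_n\subseteq I$, $p_n\forces\varphi(\tau_n)$, and every extension of $p$ with domain contained in $I$ is extended by some $p_n$. Any extension $q$ of $p$ is compatible with a $p_n$ which extends $q\restriction I$, so the $p_n$ are predense below $p$. Let $\tau$ name the value of $\tau_n$ for the least $n$ such that $p_n$ is in the generic filter.

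Now suppose that $p$ forces the hypothesis of $\DC_\lambda$ for some set and relation, where $\lambda<\kappa$. By $\DC_\lambda$, choose names $\tau_\xi$ for $\xi<\lambda$ such that $p$ forces $\tau_\xi$ to be an element of this set to which $\tup{\tau_\eta\mid\eta<\xi}$ is related. The canonical name for the whole sequence is as required.
\end{proof}

\begin{theorem}[The $\kappa$-Morris model with finite sets]\label{thm:main}
Let $V$ be a countable transitive model of $\ZF+\DC_{<\kappa}$, where $\kappa\geq\omega$ is regular in $V$. There is a transitive model $N\supseteq V$ with the same ordinals such that:
\begin{enumerate}
\item $V$ and $N$ have the same cardinals and cofinalities.
\item $N\models\ZF+\DC_{<\kappa}$.
\item In $N$, every non-empty set is a surjective image of the power set of a union of $\kappa$ finite sets.
\item In $N$, for every sequence of cardinals $\vec k$, the principle $\Mor(\vec k)$ holds if and only if $\vec k$ is $\kappa$-wide.
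\item No transitive model of $\ZF$ which contains $N$ and has the same ordinals satisfies choice for $\kappa$-sequences of non-empty finite sets.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $N$ be the model constructed for Theorem~\ref{thm:zf}, so that (1) holds. Item (2) follows from Propositions~\ref{prop:dcU} and~\ref{prop:dcG} and Lemma~\ref{lem:kernel}. Item (4) follows from Propositions~\ref{prop:necessary} and~\ref{prop:sufficient}, and (3) is its instance for the sizes $2^{|s|}$, $s\in T$. Item (5) is Corollary~\ref{cor:outer}.
\end{proof}

For the constant sequence $\tup{\kappa\mid i<\kappa}$, item (4) gives the statement of \cite[\S4]{K:Iterated} when $\kappa=\omega$, and in general it extends the $\kappa$-Morris theorem of \cite{K:Morris} from ordinals to all sets. Nothing is lost by assuming regularity. For singular $\kappa$, $\DC_{<\kappa}$ implies $\DC_\kappa$ \cite[Chapter~8]{Jech}, and so it is the case of the regular cardinal $\kappa^+$.

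\subsection{Preserving an initial segment}
The model above has new reals, whereas the method of \cite{K:Iterated} can leave any given $V_\eta$ unchanged. Over a model of $\ZFC$ we can do the same by changing only the last forcing.

\begin{theorem}\label{thm:segment}
Let $V$ be a countable transitive model of $\ZFC$, and let $\kappa\leq\theta$ be regular in $V$. There is a transitive $N\supseteq V$ with the same ordinals which satisfies \textup{(2)--(5)} of Theorem~\ref{thm:main} and has no new sequences of ordinals of length less than $\theta$. If $\theta^{<\theta}=\theta$ in $V$, then \textup{(1)} holds as well.
\end{theorem}
\begin{proof}
In $U$, let $\PP$ consist of the functions from a set of fewer than $\kappa$ atoms to $2^{<\theta}$, ordered by coordinatewise extension. It adds an injection of $\At$ into $2^\theta$. By $\DC_{<\kappa}$ and regularity, descending sequences of length less than $\kappa$ have lower bounds. So $\PP$ preserves $\DC_{<\kappa}$: choose the names for successive terms together with descending conditions which force them to be suitable, and take a lower bound. Let $N$ be the kernel of a $\PP$-generic extension $U[G]$, so that Lemma~\ref{lem:kernel} applies.

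We first note that if $s=\dot s^c$ is an ordinal-indexed sequence of atoms, where $c$ is a chart of $C$, then its terms lie in $c[C_0]$. Indeed, write $s(i)=c'(a)$, where $c'$ extends $c$ along some $u\colon C\to C'$. By Lemma~\ref{lem:truth}, every chart extending $c$ along $u$ sends $a$ to $s(i)$. If $a\notin u[C]$, then Lemma~\ref{lem:amalg} and (G1) give two such charts which differ at $a$.

Let $\tau^G$ be a set of ordinals, where $\tau=\dot\tau^e$ for a chart $e$ of $B$, and let $S=e[B_0]$. The map $e\restriction B_0$ has a $\bullet$-name, so it belongs to $U$. We claim that if $p\forces\check\xi\in\tau$ and $q\forces\check\xi\notin\tau$, then $p\restriction S$ and $q\restriction S$ are incompatible. By the previous paragraph there is a chart $c$, extending $e$ along some $f\colon B\to C$, whose range contains the domains of $p$ and $q$. So $p=\bar p\circ c^{-1}$ and $q=\bar q\circ c^{-1}$ for some $\bar p,\bar q\in V$. By Lemma~\ref{lem:amalg} and (G1) there are $c_0,c_1$ extending $e$ along $f$ with $c_0[C_0]\cap c_1[C_0]=S$. By Lemma~\ref{lem:truth},
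\[\bar p\circ c_0^{-1}\forces\check\xi\in\tau\quad\text{and}\quad\bar q\circ c_1^{-1}\forces\check\xi\notin\tau.\]
These two conditions are therefore incompatible. Their domains meet only inside $S$, where they agree with $p$ and $q$ respectively, and the claim follows.

Consequently, $\xi\in\tau^G$ if and only if some $p$ with $p\restriction S\in G$ forces $\check\xi\in\tau$. Pulling back along $e\restriction B_0$, and using that the kernel of $U$ is $V$, we see that $\tau^G$ lies in a generic extension of $V$ by the forcing $\QQ$ of partial functions from $B_0$ to $2^{<\theta}$. In $V$ this forcing is $\theta$-closed, and it has size at most $\theta$ if $\theta^{<\theta}=\theta$. This proves the assertions about short sequences and about (1). In particular $\kappa$ remains regular, and (2)--(5) follow as before.
\end{proof}

\section{What else can be preserved?}
Corollary~\ref{cor:outer} shows that the theorem for finite pieces is incompatible with every set being linearly orderable. That argument does not apply to infinite pieces.

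\begin{question}
Is $\Mor(\tup{\omega\mid i<\omega})$ consistent with the statement that every set can be linearly ordered? Is it consistent with the Boolean Prime Ideal theorem?
\end{question}

In Theorem~\ref{thm:segment} we used choice in the ground model to know that a closed forcing adds no short sequences. The model $U$ has no new pure sets at all, so for an arbitrary ground model the difficulty lies entirely in removing the atoms.

\begin{question}
Does every countable transitive model of $\ZF$ have an extension with the same ordinals and the same reals which satisfies $\ZF+(*)_\omega$?
\end{question}

\begin{thebibliography}{99}
\bibitem{BS} A.~Blass and A.~Scedrov, \emph{Freyd's models for the independence of the axiom of choice}, Mem. Amer. Math. Soc. \textbf{79} (1989), no.~404.
\bibitem{Fourman} M.~P. Fourman, \emph{Sheaf models for set theory}, J. Pure Appl. Algebra \textbf{19} (1980), 91--101.
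\bibitem{Hall} E.~J. Hall, \emph{A characterization of permutation models in terms of forcing}, Notre Dame J. Formal Logic \textbf{43} (2002), no.~3, 157--168.
\bibitem{HS} Y.~Hayut and A.~Shani, \emph{Intermediate models with deep failure of choice}, arXiv:2407.02033.
\bibitem{IS} D.~Ikegami and P.~Schlicht, \emph{Forcing over choiceless models and generic absoluteness}, preprint, 2022.
\bibitem{Jech} T.~Jech, \emph{The Axiom of Choice}, North-Holland, 1973.
\bibitem{K:DC} A.~Karagila, \emph{Preserving Dependent Choice}, Bull. Pol. Acad. Sci. Math. \textbf{67} (2019), 19--29.
\bibitem{K:Morris} A.~Karagila, \emph{The Morris model}, Proc. Amer. Math. Soc. \textbf{148} (2020), 1311--1323.
\bibitem{K:Iterated} A.~Karagila, \emph{Iterated failures of choice}, arXiv:1911.09285.
\bibitem{Monro} G.~P. Monro, \emph{Models of ZF with the same sets of sets of ordinals}, Fund. Math. \textbf{80} (1973), 105--110.
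\bibitem{Morris} D.~B. Morris, \emph{Adding total indiscernibles to models of set theory}, Ph.D. thesis, University of Wisconsin, 1970.
\bibitem{RSW} C.~Ryan-Smith, J.~Schilhan and Y.~Wei, \emph{Upwards homogeneity in iterated symmetric extensions}, arXiv:2405.08639.
\bibitem{Shani} A.~Shani, \emph{Borel reducibility and symmetric models}, arXiv:1810.06722.
\end{thebibliography}
\end{document}
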